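# Substitution Proofs of Upper Bounds in Deep Inference

Claude

*Autonomous unpublished manuscript*

**Abstract.** Das showed that the minimal deep inference system $\mathsf{KS}$ has polynomial-size proofs of the functional and onto pigeonhole principles, and that it polynomially simulates tree-like and multiset Resolution and their extensions to terms. Both results rest on a normalisation theorem obtained by rewriting atomic flows. We give short proofs of all three theorems, with no rewriting. For the pigeonhole principles, one substitution turns every cut of a sequent proof into a disjunct of the conclusion, so that nothing needs to be normalised. For the normalisation theorem, we replace each atom by as many copies of itself as the rest of the proof requires. The simulations then follow from a single counting argument.

## 1. Introduction

In deep inference a rule may be applied anywhere inside a formula. This makes cut-free systems much stronger than their counterparts in the sequent calculus. For example, the system $\mathsf{KS}$ of Brünnler and Tiu [BT01] quasipolynomially simulates Frege systems once *cocontraction*, $A\to A\wedge A$, is added to it [Jer09, BGGP16]. Much less is known about $\mathsf{KS}$ itself.

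Das [Das15] showed that $\mathsf{KS}$ is nevertheless exponentially separated from bounded-depth Frege systems. He first builds proofs in a system $\mathsf{KS}^+$ that has cocontraction and coweakening, and then removes these rules using the *atomic flows* of Guglielmi and Gundersen [GG08]. This requires a system of eight graph rewriting rules, proofs of its termination and confluence, a lifting of reductions to derivations, an efficient reduction strategy, and estimates on the size of normal forms.

In this paper we obtain his main results directly. The logical rules of deep inference are unaffected when atoms are replaced by formulae, so after a substitution only the structural steps need repair. We use two substitutions.

In Sect. 3 we prove the normalisation theorem: a $\mathsf{KS}^+$ proof can be turned into a $\mathsf{KS}$ proof in time polynomial in its size and its number of open paths. In Sect. 4 we illustrate it on truth tables.

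In Sect. 5, which depends only on Sect. 2, we give polynomial-size $\mathsf{KS}$ proofs of the functional and onto pigeonhole principles and deduce the separations. As in [Das15], we quote Buss's upper bound for Frege systems and the lower bound for bounded-depth Frege systems. Neither concerns deep inference, and every fact that we need about $\mathsf{KS}$ is proved here.

In Sect. 6 we simulate the tree-like and multiset versions of Resolution and of Resolution$(f)$.

Our arguments relate to earlier work as follows.

1. Atserias, Galesi and Pudlák [AGP02] obtained short monotone proofs of the functional pigeonhole principle by reading "pigeon $i$ is not in hole $j$" as "pigeon $i$ is in some other hole". Jeřábek [Jer09] brought the idea to deep inference, using cocontraction, and Das normalised the resulting proofs. Our substitution is the De Morgan dual of this reading. We observe that with this choice cocontraction never arises.
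2. Substituting $a\wedge a$ for $a$ along an edge of a flow is how a single reduction is lifted in [GG08], and counting the paths below an edge is a device used in [Das15] to estimate normal forms. We use these counts to make all the substitutions at once.
3. The translations of truth tables and of Resolution steps into $\mathsf{KS}^+$ are essentially those of [Das15], where the multiset case is attributed to Guglielmi. Our Cor. 3.3 replaces the analysis of their flows by length and by contraction loops.

## 2. Deep inference

Formulae are built from $\top$, $\bot$ and *atoms* by $\wedge$ and $\vee$. An atom $a$ is a variable $x$ or its dual $\bar x$. We write $\bar A$ for the De Morgan dual of $A$. The empty conjunction is $\top$.

**Definition 2.1** (Rules and systems). The system $\mathsf{KS}$ has the following rules, written as premiss $\to$ conclusion:

$$
\mathsf{ai}{\downarrow}:\ \top\to a\vee\bar a
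\qquad
\mathsf{aw}{\downarrow}:\ \bot\to a
\qquad
\mathsf{ac}{\downarrow}:\ a\vee a\to a
$$

$$
\mathsf{s}:\ A\wedge[B\vee C]\to(A\wedge B)\vee C
\qquad
\mathsf{m}:\ (A\wedge B)\vee(C\wedge D)\to[A\vee C]\wedge[B\vee D]
$$

They are called identity, weakening, contraction, switch and medial. There is also a rule $=$, the congruence generated by associativity and commutativity of both connectives together with

$$A\vee\bot=A,\qquad A\wedge\top=A,\qquad \top\vee\top=\top,\qquad \bot\wedge\bot=\bot .$$

The system $\mathsf{KS}^+$ adds coweakening $\mathsf{aw}{\uparrow}: a\to\top$ and cocontraction $\mathsf{ac}{\uparrow}: a\to a\wedge a$.

**Definition 2.2** (Proofs and derivations). A formula is a derivation from itself to itself. Two derivations may be joined by $\wedge$ or $\vee$, which joins their premisses and their conclusions. They may also be joined by an inference step from the conclusion of the first to the premiss of the second. A *proof* is a derivation with premiss $\top$. The *size* $|\Phi|$ of a derivation is its number of symbols.

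We display derivations as chains of arrows and usually omit $=$ steps. Two derivations, each consisting of two switches, will be used throughout:

$$
[C\vee A]\wedge[D\vee B]\ \to\ ([C\vee A]\wedge B)\vee D\ \to\ C\vee D\vee(A\wedge B), \tag{1}
$$

$$
(C\wedge D)\wedge[A\vee B]\ \to\ C\wedge[A\vee(D\wedge B)]\ \to\ (C\wedge A)\vee(D\wedge B). \tag{2}
$$

The next fact is standard [BT01].

**Proposition 2.3** (Generic rules). *Derivations of*

$$\top\to A\vee\bar A,\qquad \bot\to A,\qquad A\vee A\to A,\qquad A\to\top,\qquad A\to A\wedge A$$

*can be built in polynomial time. Each uses only $\mathsf s$, $\mathsf m$, $=$ and the corresponding atomic rule.*

*Proof.* We use induction on $A$. For identity, the inductive step is (1). For weakening, use $\bot=\bot\wedge\bot=\bot\vee\bot$, and for $A\equiv\top$ use $\bot=\bot\wedge[\bot\vee\top]\to(\bot\wedge\bot)\vee\top=\top$. For contraction, regroup a disjunction by $=$, and treat a conjunction by the medial step $(B\wedge C)\vee(B\wedge C)\to[B\vee B]\wedge[C\vee C]$. The remaining cases for units are instances of $=$. The last two derivations are the duals of the second and third, read upside down. ∎

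From now on the names of the structural rules also refer to these generic versions. In particular, weakening gives $A\to A\vee B$ and coweakening gives $A\wedge B\to A$.

**Lemma 2.4** (Conjunction). *$\mathsf{KS}$ proofs of $C\vee A_1,\dots,C\vee A_k$, where $k\ge0$, can be combined into a $\mathsf{KS}$ proof of $C\vee(A_1\wedge\dots\wedge A_k)$. Each given proof is used once, and the added material has size polynomial in that of the new conclusion.*

*Proof.* If $k=0$, weaken $\top$. Otherwise join the proofs by $\wedge$ and repeatedly apply (1) and contraction:
$$[C\vee A]\wedge[C\vee B]\to C\vee C\vee(A\wedge B)\to C\vee(A\wedge B). \qquad ∎$$

## 3. Complexity of normalisation

In this section we remove cocontraction and coweakening from a proof in a single pass.

**Definition 3.1** (Weights). Let $\Phi$ be a $\mathsf{KS}^+$ proof. An atom occurrence of $\Phi$ lies either in the conclusion of $\Phi$ or in the premiss of exactly one step. In the latter case its *successors* are the following occurrences in the conclusion of that step:

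- for $\mathsf s$, $\mathsf m$ and $=$, the corresponding occurrence;
- for $\mathsf{ac}{\downarrow}$, the single atom;
- for $\mathsf{ac}{\uparrow}$, both atoms;
- for $\mathsf{aw}{\uparrow}$, none.

(No equation creates or deletes atoms, so an $=$ step matches up their occurrences. As when drawing a flow, we fix one such matching.)

The *weight* of an occurrence is the number of paths of successors from it to the conclusion of $\Phi$. Thus an occurrence in the conclusion has weight $1$, and the weight of any other is the sum of the weights of its successors. Let $\ulcorner\Phi\urcorner$ be the sum, over all $\mathsf{ai}{\downarrow}$ steps, of the product of the weights of their two atoms.

This is the parameter of [Das15], the number of *open* $\mathsf{ai}$*-paths* up to inversion. Indeed, in a $\mathsf{KS}^+$ proof such a path is exactly a pair of paths to the conclusion, one from each atom of an identity step.

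**Theorem 3.2.** *A $\mathsf{KS}^+$ proof $\Phi$ can be transformed into a $\mathsf{KS}$ proof of the same conclusion in time polynomial in $|\Phi|+\ulcorner\Phi\urcorner$.*

*Proof.* Compute the weights in binary and put $M=\ulcorner\Phi\urcorner+1$. Replace each occurrence of an atom $a$ that has weight $k$ by

$$
a^{(k)}\ \equiv\
\begin{cases}
a\wedge\dots\wedge a\quad(k\text{ copies}) & \text{if } k\le M,\\
\bot & \text{if } k>M.
\end{cases}
$$

Since $a^{(1)}\equiv a$, the conclusion is unchanged. Steps of $\mathsf s$, $\mathsf m$ and $=$ remain correct, because corresponding occurrences have equal weights. The other steps are repaired as follows.

- An $\mathsf{aw}{\downarrow}$ step becomes $\bot\to a^{(k)}$, a generic weakening.
- An $\mathsf{ac}{\downarrow}$ step becomes $a^{(k)}\vee a^{(k)}\to a^{(k)}$, a generic contraction.
- An $\mathsf{aw}{\uparrow}$ step becomes $a^{(0)}\to\top$, that is, $\top\to\top$.
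- An $\mathsf{ac}{\uparrow}$ step becomes $a^{(k+l)}\to a^{(k)}\wedge a^{(l)}$. This is an $=$ step if $k+l\le M$, and a generic weakening otherwise.
- An $\mathsf{ai}{\downarrow}$ step becomes $\top\to a^{(k)}\vee\bar a^{(l)}$. If $k=0$ or $l=0$, one disjunct is $\top$ and we weaken. Otherwise $k,l\le kl\le M$. Then Lemma 2.4 turns $k$ identities into a proof of $a^{(k)}\vee\bar a$, and turns $l$ copies of that proof into a proof of $a^{(k)}\vee\bar a^{(l)}$.

Each substituted formula has size $O(M)$. There are at most $|\Phi|$ repairs, and each is a $\mathsf{KS}$ derivation built in time polynomial in $M$. ∎

We need only one way of bounding weights.

**Corollary 3.3.** *Suppose that $\Phi$ consists of a $\mathsf{KS}^+$ proof of $B$ without $\mathsf{ac}{\downarrow}$, followed by a $\mathsf{KS}^+$ derivation from $B$ to $A$ without $\mathsf{ac}{\uparrow}$. Then $\Phi$ can be transformed into a $\mathsf{KS}$ proof of $A$ in polynomial time.*

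*Proof.* Below $B$ no occurrence has two successors, so weights there are at most $1$. Above $B$ no occurrence has two predecessors, so a path from a given occurrence is determined by the place where it meets $B$. Hence every weight is at most $|\Phi|$, and $\ulcorner\Phi\urcorner\le|\Phi|^3$. Apply Thm. 3.2. ∎

## 4. Truth tables

The truth table of a formula $\tau$ in $n$ variables has size $2^n|\tau|$.

**Theorem 4.1.** *$\mathsf{KS}$ polynomially simulates truth tables.*

*Proof.* Let $\tau$ be a tautology. For an assignment $\alpha$ to its variables, let $\gamma_\alpha$ be the conjunction of the $n$ atoms that $\alpha$ makes true. Starting from $\top$, split every disjunct on each variable in turn, using cocontraction, identity and (2):

$$\gamma\ \to\ (\gamma\wedge\gamma)\wedge[x\vee\bar x]\ \to\ (\gamma\wedge x)\vee(\gamma\wedge\bar x).$$

This proves $\bigvee_\alpha\gamma_\alpha$.

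Next, $\gamma_\alpha$ derives every subformula of $\tau$ that is true under $\alpha$, by induction. For an atom or $\top$, coweaken. For a conjunction, cocontract and derive both conjuncts. For a disjunction, derive a true disjunct and weaken.

We thus prove $\bigvee_\alpha\tau$ without contraction, in size polynomial in $2^n|\tau|$. Contract this to $\tau$ and apply Cor. 3.3. ∎

## 5. Separations via the pigeonhole principle

In this section we translate sequent proofs with cut straight into $\mathsf{KS}$. The results of Sects. 3 and 4 are not used.

**Definition 5.1** (Pigeonhole principles). Let $i,i'$ range over the pigeons $0,\dots,n$ and $j,j'$ over the holes $1,\dots,n$. Put

$$
\mathsf{PHP}_n\equiv\bigvee_i\bigwedge_j\bar a_{ij}\ \vee\ \bigvee_j\bigvee_{i<i'}(a_{ij}\wedge a_{i'j}),
$$

$$
\mathsf F_n\equiv\bigvee_i\bigvee_{j<j'}(a_{ij}\wedge a_{ij'}),
\qquad
\mathsf O_n\equiv\bigvee_j\bigwedge_i\bar a_{ij}.
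$$

The functional, onto and onto functional variants are

$$\mathsf{FPHP}_n\equiv\mathsf F_n\vee\mathsf{PHP}_n,\qquad \mathsf{OPHP}_n\equiv\mathsf O_n\vee\mathsf{PHP}_n,\qquad \mathsf{OFPHP}_n\equiv\mathsf O_n\vee\mathsf{FPHP}_n .$$

(In the corresponding display of [Das15] the two families of binary disjuncts are interchanged. Ours is the usual definition, which agrees with the description given there in words.)

We use the one-sided sequent calculus $LK$. Sequents are multisets of formulae without units, the axioms are the sequents $x,\bar x$, and the rules are

$$
\frac{\Gamma}{\Gamma,A}\qquad
\frac{\Gamma,A,A}{\Gamma,A}\qquad
\frac{\Gamma,A,B}{\Gamma,A\vee B}\qquad
\frac{\Gamma,A\quad\ \Gamma,B}{\Gamma,A\wedge B}\qquad
\frac{\Gamma,A\quad\ \Gamma,\bar A}{\Gamma}\ \text{cut}.
$$

Tree-like $LK$, with cut, is polynomially equivalent to Frege systems [Kra95, Ch. 4]. We may therefore state the two classical results that we quote as follows.

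**Theorem 5.2** (Buss [Bus87]). *$\mathsf{PHP}_n$ has tree-like $LK$ proofs of size polynomial in $n$.*

**Theorem 5.3** ([PBI93, KPW95]). *For every $d$ there is an $\varepsilon>0$ such that, for large $n$, every depth-$d$ Frege proof of $\mathsf{OFPHP}_n$ has size at least $2^{n^\varepsilon}$.*

The following property is all that we shall use about the shape of the two variants.

**Definition 5.4** (Blocks). A disjunction $\tau$ *has blocks* if each of its variables $x$ belongs to a set of variables $X_x$ such that the formulae

$$\bigwedge_{y\in X_x}\bar y\qquad\text{and}\qquad x\wedge y\quad(y\in X_x\setminus\{x\})$$

are all disjuncts of $\tau$, up to $=$.

Note that weakening derives $\tau$ from any of its disjuncts.

**Theorem 5.5.** *If $\tau$ has blocks, then any tree-like $LK$ proof $\pi$ of $\tau$ can be transformed into a $\mathsf{KS}$ proof of $\tau$ in polynomial time.*

*Proof.* By renaming, we may assume that every variable of $\pi$ occurs in $\tau$. Define $A^*$ by

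$$
x^*\equiv\bigwedge_{y\in X_x\setminus\{x\}}\bar y,\qquad
\bar x^{\,*}\equiv\bar x,\qquad
(A\wedge B)^*\equiv A^*\wedge B^*,\qquad
(A\vee B)^*\equiv A^*\vee B^* .
$$

Here and below, $\bar A^*$ means $(\bar A)^*$. Axioms and cuts survive this substitution in the following sense.

*(a) $\mathsf{KS}$ proves $\tau\vee\bar x\vee x^*$.* For each $y\in X_x\setminus\{x\}$, identity and weakening give

$$\top\ \to\ (x\wedge y)\vee\bar x\vee\bar y\ \to\ \tau\vee\bar x\vee\bar y .$$

Combine these proofs by Lemma 2.4, with $C\equiv\tau\vee\bar x$.

*(b) $\mathsf{KS}$ derives $\tau$ from $A^*\wedge\bar A^*$.* If $A$ is $x$ or $\bar x$, the premiss equals $\bigwedge_{y\in X_x}\bar y$, which is a disjunct of $\tau$. Otherwise we may assume by symmetry that $A\equiv B\wedge C$. Then (2), the inductive hypothesis and contraction give

$$
(B^*\wedge C^*)\wedge[\bar B^*\vee\bar C^*]\ \to\ (B^*\wedge\bar B^*)\vee(C^*\wedge\bar C^*)\ \to\ \tau\vee\tau\ \to\ \tau .
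$$

Both constructions take time polynomial in $|\tau|+|A|$.

Now mark the cut formulae of $\pi$ and all their ancestors. For a sequent $\Gamma$ of $\pi$, let $\Gamma^\circ$ be the disjunction of its members, with each marked member $A$ replaced by $A^*$. We build a $\mathsf{KS}$ proof of $\tau\vee\Gamma^\circ$ by induction on the subproof ending in $\Gamma$.

- For an axiom $x,\bar x$, use (a) if $x$ is marked, and identity and weakening if it is not. A mark on $\bar x$ makes no difference.
- Weakening and contraction are translated by their generic counterparts, and the $\vee$ rule by $=$.
- For the $\wedge$ rule with context $\Gamma$, apply Lemma 2.4 with $C\equiv\tau\vee\Gamma^\circ$.
- For a cut, the same lemma gives $\tau\vee\Gamma^\circ\vee(A^*\wedge\bar A^*)$. By (b) we obtain $\tau\vee\Gamma^\circ\vee\tau$, and we contract the two copies of $\tau$.

The end formula of $\pi$ is unmarked, so we arrive at $\tau\vee\tau$ and contract once more. Since $\pi$ is a tree, the translation of each subproof is used once, and each inference adds material of size polynomial in $|\pi|$. ∎

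**Theorem 5.6.** *$\mathsf{FPHP}_n$, $\mathsf{OPHP}_n$ and $\mathsf{OFPHP}_n$ have $\mathsf{KS}$ proofs of size polynomial in $n$.*

*Proof.* All three have polynomial-size tree-like $LK$ proofs, by Thm. 5.2 and weakening. The rows $\{a_{i1},\dots,a_{in}\}$ are blocks for $\mathsf{FPHP}_n$ and $\mathsf{OFPHP}_n$. The columns $\{a_{0j},\dots,a_{nj}\}$ are blocks for $\mathsf{OPHP}_n$. Apply Thm. 5.5. ∎

**Corollary 5.7.** *$\mathsf{KS}$ is exponentially separated from bounded-depth Frege systems, cut-free sequent calculi, Resolution and the systems Resolution$(f)$ of Sect. 6. None of these polynomially simulates $\mathsf{KS}$.*

*Proof.* In any of these systems, a proof of $\mathsf{OFPHP}_n$, or a refutation of its dual, contains only formulae of bounded depth and translates polynomially into a bounded-depth Frege proof. Compare Thms. 5.3 and 5.6. ∎

**Remark 5.8.** If one instead replaces $\bar x$ by the disjunction of the other variables of its block, an atomic cut becomes $x\wedge\bigvee_y y$. To reach $\bigvee_y(x\wedge y)$ one then has to copy $x$, and this is the source of cocontraction in the earlier proofs. With our choice the copies arise in (a), as repeated disjuncts $\bar x$, where ordinary contraction merges them.

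## 6. Polynomial simulations of versions of Resolution

We treat Resolution together with Krajíček's extensions of it [Kra01].

**Definition 6.1** (Resolution). A *term* is a conjunction of atoms. A *line* is a finite set of terms or, in the multiset version, a finite multiset of terms. The rules are

$$
\frac{\Gamma}{\Gamma\cup\Delta}
\qquad\quad
\frac{\Gamma\cup\{s\}\qquad\Delta\cup\{t\}}{\Gamma\cup\Delta\cup\{s\wedge t\}}
\qquad\quad
\frac{\Gamma\cup\{a_1\wedge\dots\wedge a_k\}\qquad\Delta\cup\{\bar a_1,\dots,\bar a_k\}}{\Gamma\cup\Delta}.
$$

A *refutation* of $\Gamma_1,\dots,\Gamma_r$ is a list $\Delta_1,\dots,\Delta_N$ with $\Delta_N=\emptyset$, in which each entry is either *initial*, meaning some $\Gamma_j$, or inferred from earlier entries. It is *tree-like* if each entry serves as a premiss at most once. In *Resolution* all terms are atoms, and in *Resolution*$(f)$ they have at most $f(N)$ atoms.

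We shall not need any bound on terms. A line is read as a disjunction, so its dual is $\bar\Gamma\equiv\bigwedge_{t\in\Gamma}\bar t$. To simulate a refutation of $\Gamma_1,\dots,\Gamma_r$ is to prove $\bigvee_j\bar\Gamma_j$.

**Lemma 6.2.** *For each inference one can build, in polynomial time, a $\mathsf{KS}^+$ derivation from the dual of its conclusion to the disjunction of the duals of its premisses. This derivation contains no $\mathsf{ac}{\downarrow}$. In the multiset version it contains no $\mathsf{ac}{\uparrow}$ either.*

*Proof.* Consider multisets first. The first rule dualises to a coweakening. The second dualises to an instance of (2):

$$(\bar\Gamma\wedge\bar\Delta)\wedge[\bar s\vee\bar t\,]\ \to\ (\bar\Gamma\wedge\bar s)\vee(\bar\Delta\wedge\bar t\,).$$

For the third, put $t\equiv a_1\wedge\dots\wedge a_k$, which is the dual of the line $\{\bar a_1,\dots,\bar a_k\}$. Identity and (2) give

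$$\bar\Gamma\wedge\bar\Delta\ \to\ (\bar\Gamma\wedge\bar\Delta)\wedge[\,\bar t\vee t\,]\ \to\ (\bar\Gamma\wedge\bar t\,)\vee(\bar\Delta\wedge t).$$

For sets, form the same inference with multiset unions. Its lines differ from the given ones only in repeating some members. Cocontract to create the repetitions in the dual of the conclusion, apply the derivation above, and coweaken to remove the repetitions in the duals of the premisses. ∎

**Theorem 6.3.** *For every $f$, $\mathsf{KS}$ polynomially simulates multiset Resolution$(f)$ and tree-like Resolution$(f)$. In particular, it polynomially simulates multiset Resolution and tree-like Resolution.*

*Proof.* Given a refutation, we grow a $\mathsf{KS}^+$ proof whose conclusion is a disjunction of formulae $\bar\Delta_i$, each labelled by its index $i$. Start from $\bar\Delta_N\equiv\top$. For $i=N,\dots,1$ in turn, if $\Delta_i$ is not initial and the label $i$ is present, replace that disjunct using Lemma 6.2, and then contract any disjuncts that have the same label.

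There are at most $N$ stages, and each leaves at most $N$ disjuncts, so this takes polynomial time. At the end only duals of initial lines remain, and a final series of contractions and weakenings gives $\bigvee_j\bar\Gamma_j$.

In the multiset case the proof contains no $\mathsf{ac}{\uparrow}$, so Cor. 3.3 applies with $B\equiv\top$. In the tree-like case no label is introduced twice, so the proof contains no $\mathsf{ac}{\downarrow}$ before the final series, and Cor. 3.3 applies again. ∎

## 7. Conclusions

We have recovered the normalisation theorem, the simulations and the separations of [Das15] from two substitutions. One replaces an atom by copies of itself, and the other replaces a variable by the statement that the rest of its block is false. The rewriting theory of flows, which has its own interest and which we have not reproved, is not needed for these results.

Thm. 5.5 applies to any tautology with blocks, but the unrestricted pigeonhole principle has none. Its rows supply only the long conjunctions of Dfn. 5.4, and its columns only the binary ones. Quasipolynomial-size $\mathsf{KS}$ proofs are given in [Das14], and our method does not settle the following question from [BG09].

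**Question 7.1.** Does $\mathsf{PHP}_n$ have polynomial-size proofs in $\mathsf{KS}$?
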